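\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=0.9in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\lal}{\langle}
\newcommand{\ral}{\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}

\title[Sharp threshold for stochastic Cucker-Smale flocking]{Cucker-Smale particles with multiplicative noises: the sharp threshold for almost sure flocking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the communication weights $\psi$ for which the Cucker-Smale model with a common multiplicative Stratonovich noise flocks almost surely. For the particle system and for its stochastic kinetic limit, and at every positive noise strength, all compactly supported data flock almost surely if and only if $\int^\infty\psi(r)\,dr/r=\infty$. In that case we bound the size of the flock independently of the number of particles and obtain a mean-field limit which is uniform in time. When the integral converges and $\psi$ satisfies a mild derivative bound, every datum which is not already aligned disperses with positive probability. In particular, an arbitrarily small noise destroys unconditional flocking for all algebraically decaying weights.
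\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long-time behavior of a flock whose members all feel the same random fluctuation of their coupling. Let $(B_t)_{t\ge0}$ be a real Brownian motion on a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),\PP)$, and let $\sigma>0$. The positions and velocities of $N$ particles in $\R^d$ evolve according to
\begin{equation}\label{sde}
dX^i_t=V^i_t\,dt,\qquad dV^i_t=F[\mu^N_t](X^i_t,V^i_t)\,dt+\sqrt{2\sigma}\,(\bar V_t-V^i_t)\circ dB_t,
\end{equation}
where $\mu^N_t$ is their empirical measure, $\bar V_t$ is their mean velocity, and
\[
F[\mu](x,v):=\int_{\R^d\times\R^d}\psi(|x-y|)(w-v)\,\mu(dy,dw).
\]
Throughout, the weight $\psi:\R_+\to(0,\infty)$ is non-increasing and Lipschitz, and $\psi_M:=\psi(0)$.

For $\sigma=0$ this is the model of Cucker and Smale \cite{CS07}. All of its solutions flock precisely when $\int^\infty\psi(r)\,dr=\infty$, see \cite{HL,CFRT}. For the classical weights $\psi(r)=(1+r^2)^{-\beta}$ the condition reads $\beta\le1/2$. A common multiplicative noise was introduced by Ahn and Ha \cite{AH} in the It\^o sense. In that version the relative velocities decay even without interaction, because the It\^o model is \eqref{sde} with $\psi+\sigma$ in place of $\psi$. Flocking in mean and conditional flocking for this and related systems are studied in \cite{TLY,CDP,HZ}, and a model with delay is treated in \cite{HWWZ}. The Stratonovich model, which is the limit of smooth random perturbations of $\psi$, has no such built-in damping.

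Choi and Salem \cite{ChS} derived from \eqref{sde}, as $N\to\infty$ and on finite time intervals, the stochastic kinetic equation
\begin{equation}\label{spde}
d\mu_t+\big(v\cdot\nabla_x\mu_t+\nabla_v\cdot(F[\mu_t]\mu_t)\big)\,dt+\sqrt{2\sigma}\,\nabla_v\cdot\big((\bar v_t-v)\mu_t\big)\circ dB_t=0,
\end{equation}
where $\bar v_t=\int v\,d\mu_t$ is constant in time; see \cite{Ros} for more general noises. They showed that the expectation of $E_t:=\int|v-\bar v_0|^2d\mu_t$ decays if $\inf\psi>2\sigma$ and grows if $\sup\psi<2\sigma$. They also showed that $E_t\to0$ almost surely if $\inf\psi>0$. A positive lower bound excludes every weight that vanishes at infinity. Ha, Jung and R\"ockner \cite[Remark 3.3]{HJR} pointed out the difficulty of finding a weaker condition for pathwise flocking. To our knowledge, no such condition was known, nor was it known whether the classical weights give almost sure flocking.

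Our first purpose is to show that the right condition is
\begin{equation}\label{dini}
\int_1^\infty\frac{\psi(r)}{r}\,dr=\infty .
\end{equation}
Our second purpose is to show that, when \eqref{dini} fails, no choice of non-aligned initial data restores almost sure flocking.

The heuristic behind \eqref{dini} is the following. The logarithm of the relative speed resembles a Brownian motion with drift $-\psi$, and the logarithm $m$ of the size of the flock follows its running maximum. While $m$ increases by $dm$, the speed gets lost forever with probability about $\sigma^{-1}\psi(e^m)\,dm$. These probabilities have an infinite sum exactly under \eqref{dini}.

We consider deterministic, compactly supported initial probability measures $\mu_0$. By the solution of \eqref{spde} we mean the push-forward of $\mu_0$ along the stochastic characteristics, as in \cite[Theorem 1.1]{ChS}. It is constructed in Section \ref{sec_char}. Empirical measures are allowed, so all statements below include \eqref{sde}.

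\begin{definition}
Let $D_x(t)$ and $D_v(t)$ be the diameters of $\supp\mu_t$ in position and in velocity. Along a given sample path, the solution \emph{flocks} if
\[
\sup_{t\ge0}D_x(t)<\infty\quad\mbox{and}\quad\lim_{t\to\infty}D_v(t)=0,
\]
and it \emph{disperses} if $\limsup_{t\to\infty}D_x(t)=\limsup_{t\to\infty}D_v(t)=\infty$.
\end{definition}

Fix $x_*\ge0$ and $v_*>0$, and let $\mathcal M$ be the set of data with $D_x(0)\le x_*$ and $D_v(0)\le v_*$. Set
\[
\nu(r):=\min\Big\{\frac{\psi(x_*+r)}{\sigma},1\Big\},\qquad R_1:=\frac{v_*}{\sigma},\qquad \Theta(R):=\int_{R_1}^{R\vee R_1}\frac{\nu(r)}{r}\,dr .
\]
Condition \eqref{dini} is equivalent to $\Theta(\infty)=\infty$. We write $W_2$ for the quadratic Wasserstein distance.

\begin{theorem}\label{thm_f}
There is a random variable $\rho\in(0,\infty]$, depending only on $B,\psi,\sigma,x_*,v_*$, with the following properties.
\begin{itemize}
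\item[(i)] We have $\PP(\rho<\infty)>0$ and
\begin{equation}\label{tail}
\PP(\rho\ge R)\le e\,(1+\Theta(R))^2e^{-\Theta(R)}\quad\mbox{for }R>0.
\end{equation}
In particular, $\rho<\infty$ almost surely under \eqref{dini}.
\item[(ii)] Almost surely on $\{\rho<\infty\}$, all solutions issued from $\mathcal M$ flock, and
\[
D_x(t)\le x_*+\rho,\qquad D_v(t)\le v_*\exp\big(-\psi(x_*+\rho)t-\sqrt{2\sigma}B_t\big).
\]
\item[(iii)] Almost surely on $\{\rho<\infty\}$, there is a finite random constant $C$ such that for all $\mu_0,\tilde\mu_0\in\mathcal M$ and all $t\ge0$,
\[
W_2(\mu_t,\tilde\mu_t)\le C\,W_2(\mu_0,\tilde\mu_0)+t\,\Big|\int v\,d(\mu_0-\tilde\mu_0)\Big| .
\]
\end{itemize}
\end{theorem}

\begin{remark}
Assume \eqref{dini}, and let $\mu_0^N\in\mathcal M$ be empirical measures converging to $\mu_0$. View each solution in the frame of its center of mass. Then (iii) gives
\[
\sup_{t\ge0}W_2(\mu^N_t,\mu_t)\le C\,W_2(\mu^N_0,\mu_0)\to0\quad\mbox{almost surely},
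\]
with $C$ independent of $N$. Condition \eqref{dini} is also necessary for this uniform convergence, see Remark \ref{rmk_mf}.
\end{remark}

Our main result is the converse. Its strongest form uses the bound
\begin{equation}\label{reg}
r\,|\psi'(r)|\le\frac{C_0}{\log^2r}\quad\mbox{for a.e. }r\ge2,\mbox{ with some }C_0\ge1 .
\end{equation}
This holds automatically if \eqref{dini} fails and $r|\psi'(r)|$ is eventually non-increasing. Indeed, $\phi(y):=\psi(e^y)$ then satisfies $\frac y2|\phi'(y)|\le\phi(y/2)\le C/y$ for large $y$.

\begin{theorem}\label{thm_nf}
Suppose that $\int_1^\infty\psi(r)\,dr/r<\infty$.
\begin{itemize}
\item[(i)] If \eqref{reg} holds, then every solution with $D_v(0)>0$ disperses with positive probability.
\item[(ii)] Without assuming \eqref{reg}, for $0<p<1$ and a unit vector $\mathbf e$, the solution issued from $\mu^p_0:=p\,\delta_{(0,0)}+(1-p)\,\delta_{(0,\mathbf e)}$ has $D_x(t)\to\infty$ with positive probability.
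\item[(iii)] Without assuming \eqref{reg}, if $\psi(r)=O((\log r)^{-\alpha})$ for some $\alpha>2$, then every solution with $D_v(0)>0$ satisfies, with positive probability,
\[
\tfrac14E_0\le E_t\,e^{2\sqrt{2\sigma}B_t}\le E_0\quad\mbox{for all }t\ge0,\qquad\mbox{and hence}\qquad\limsup_{t\to\infty}E_t=\infty .
\]
\end{itemize}
\end{theorem}

Combining the two theorems, with $p=1/N$ in Theorem \ref{thm_nf}(ii), gives the threshold.

\begin{corollary}
For any $\sigma>0$, $d\ge1$ and $N\ge2$, the following are equivalent:
\begin{itemize}
\item[(a)] condition \eqref{dini} holds;
\item[(b)] every solution of \eqref{sde} flocks almost surely;
\item[(c)] every compactly supported solution of \eqref{spde} flocks almost surely.
\end{itemize}
Under \eqref{reg}, they are also equivalent to
\begin{itemize}
\item[(d)] at least one solution with $D_v(0)>0$ flocks almost surely.
\end{itemize}
\end{corollary}

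\begin{remark}
The threshold does not depend on $\sigma>0$, and it differs from the one at $\sigma=0$. For $\psi(r)=(\log(e+r))^{-\alpha}$, almost sure flocking holds if and only if $\alpha\le1$. For $\psi(r)=(1+r^2)^{-\beta}$ with any $\beta>0$, every non-aligned datum flocks with a probability strictly between $0$ and $1$. For $\beta\le1/2$, the probability of failure is exponentially small in $1/\sigma$, see Remark \ref{rmk_small}.
\end{remark}

\begin{remark}
Dispersion is defined through supports. For finitely many particles it implies $\limsup E_t=\infty$. For general measures we prove that $E_t$ is unbounded only in the range of Theorem \ref{thm_nf}(iii). We do not claim that flocking and dispersion exhaust the probability space when \eqref{dini} fails.
\end{remark}

The difficulty in Theorem \ref{thm_nf}(i) is that it requires an \emph{upper} bound on the dissipation of a many-body system. Nearby particles interact at a rate of order one, while we can only afford a rate of order $\psi(e^m)$. When the velocities are large, close encounters are brief and cost little. However, the noise also produces very long quiet periods, during which encounters last. We control these periods by a spectral estimate for the alignment operator with frozen positions.

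The paper is arranged as follows. Section \ref{sec_pre} removes the noise from the velocity equation and introduces a scalar comparison system. Section \ref{sec_f} proves Theorem \ref{thm_f} by means of an explicit Lyapunov function. Section \ref{sec_nf} proves Theorem \ref{thm_nf}.

\section{Preliminaries}\label{sec_pre}

\subsection{Stochastic characteristics}\label{sec_char}
We label particles by $\xi\in\Xi:=\supp\mu_0$. For $f\in C(\Xi;\R^d)$, we write $\|f\|_p$ for the norm in $L^p(\mu_0)$, $\|f\|:=\|f\|_\infty$, and $\osc f$ for the diameter of the range of $f$. The scalar product of $L^2(\mu_0)$ is $\lal\cdot,\cdot\ral$, and $\Delta f(\xi,\xi'):=f(\xi)-f(\xi')$. To a bounded symmetric kernel $k\ge0$ we associate the operator
\[
L_kf(\xi):=\int_\Xi k(\xi,\xi')\,\Delta f(\xi,\xi')\,\mu_0(d\xi').
\]
It has norm at most $2\sup k$ on each $L^p$, and $\lal f,L_kg\ral=\frac12\iint k\,\Delta f\cdot\Delta g$. Hence it is self-adjoint and nonnegative on $L^2$. We use two further standard facts.
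\begin{itemize}
\item Along $\dot f_t=-L_{k_t}f_t$, the quantities $\|f_t\|_p$ and $\osc f_t$ are non-increasing. The reason is that $\mathrm{Id}-hL_k$ is a symmetric Markov operator for small $h>0$.
\item If $f$ has mean zero and $\lambda$ is a constant, then $L_{k+\lambda}f=L_kf+\lambda f$.
\end{itemize}

Let $L[X]$ be the operator with kernel $\psi(|\Delta X|)$, and put $b_t:=-\sqrt{2\sigma}B_t$. For each sample path, consider the ordinary differential equation
\begin{equation}\label{char}
\dot X_t=e^{b_t}U_t,\qquad\dot U_t=-L[X_t]U_t,\qquad(X_0,U_0)(x,v)=(x-\bar x_0,v-\bar v_0)
\end{equation}
in $C(\Xi;\R^d)^2$, where $\bar x_0=\int x\,d\mu_0$. Its right-hand side is locally Lipschitz and $\|U_t\|$ is non-increasing, so there is a unique global solution. Both components have mean zero. Put
\[
V_t:=e^{b_t}U_t,\qquad\mu_t:=(\bar x_0+t\bar v_0+X_t,\ \bar v_0+V_t)\#\mu_0 .
\]
By the Stratonovich chain rule, $dV_t=-L[X_t]V_t\,dt+V_t\circ db_t$. These are the characteristics of \eqref{spde}, and $\mu_t$ is the solution that we study. We have
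\[
D_x=\osc X,\qquad D_v=\osc V\in[\|V\|,2\|V\|],\qquad E_t=\|V_t\|_2^2 .
\]
After a stopping time $\tau$, the pair $(X,V)$ solves the same system, driven by $b_{\tau+t}-b_\tau$. We will therefore use \eqref{char} with arbitrary initial states of mean zero.

The facts above, with $\lambda=\psi(D_x(t))$, give
\begin{equation}\label{basic}
\|U_t\|\ge e^{-2\psi_Mt}\|U_0\|,\qquad\osc U_t\le\osc U_0\,\exp\Big(-\int_0^t\psi(D_x(u))\,du\Big).
\end{equation}
The second inequality is the usual diameter estimate \cite{HL,CFRT}, and pathwise bounds of this type appear in \cite{AH,HJR}. Since $b_t/t\to0$ and $\psi>0$, it shows that almost surely a solution with bounded $D_x$ flocks.

\subsection{A scalar comparison system}
For continuous $f:\R_+\to\R_+$, define
\[
\mathcal Tf(t):=v_*\int_0^t\exp\Big(b_u-\int_0^u\psi(x_*+f(u'))\,du'\Big)du .
\]

\begin{lemma}\label{lem_cmp}
The map $\mathcal T$ has a unique fixed point $(r_t)_{t\ge0}$, and $f\le\mathcal Tf$ implies $f\le r$. For every $\mu_0\in\mathcal M$,
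\[
D_x(t)\le x_*+r_t,\qquad\osc U_t\le v_*\exp\Big(-\int_0^t\psi(x_*+r_u)\,du\Big).
\]
\end{lemma}

\begin{proof}
The map $\mathcal T$ is a Lipschitz Volterra operator on bounded intervals, so its iterates converge locally uniformly to a unique fixed point. It preserves order because $\psi$ is non-increasing. This proves the first sentence. For $f(t):=\int_0^tD_v(u)\,du$ we have $D_x\le x_*+f$, so \eqref{basic} gives $f\le\mathcal Tf$. Thus $f\le r$, and both bounds follow.
\end{proof}

The function $r_t$ is increasing, and we define $\rho:=\lim_{t\to\infty}r_t$. When $x_*=0$ and $v_*=1$, the distance between the two atoms of the solution issued from $\mu_0^p$ is exactly $r_t$, for every $p$.

\section{Almost sure flocking: Proof of Theorem \ref{thm_f}}\label{sec_f}

Part (ii) is contained in Lemma \ref{lem_cmp}. For the other parts, put $v_t:=\dot r_t>0$. By It\^o's formula, $(r_t,v_t)$ is a diffusion with generator
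\[
\mathcal G=v\Big(\partial_r+\big(\sigma-\psi(x_*+r)\big)\partial_v+\sigma v\,\partial_v^2\Big).
\]
If $r$ is used as the time variable, then $2v/\sigma$ is a squared Bessel process of variable dimension $2-2\psi(x_*+r)/\sigma$, and $\rho$ is its first zero. This is Lamperti's time change. It suggests superposing the exponential martingales behind the Laplace transform of such processes \cite[Chapter XI]{RY}.

\medskip
\noindent$\diamond$ {\it The Lyapunov function.} For $R>0$, $r\ge0$ and $v>0$, let
\[
h_R(r,v):=\frac{R}{R-r}\exp\Big(-\frac{v}{\sigma(R-r)}-\int_0^r\frac{\nu(r')}{R-r'}\,dr'\Big)\quad\mbox{if }r<R,
\]
and $h_R(r,v):=0$ otherwise. This function is $C^1$ in $r$ and $C^2$ in $v$, also across $r=R$. For $r<R$, differentiation and the monotonicity of $\nu$ give
\begin{equation}\label{hR}
\mathcal Gh_R=v\,\frac{\psi(x_*+r)/\sigma-\nu(r)}{R-r}\,h_R\ge0,\qquad h_R(r,v)\le\Big(1-\frac rR\Big)^{\nu(r)-1}.
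\end{equation}
Fix $0\le\kappa<1$ and $R_2>0$, and set
\[
S(R):=e^{\kappa\Theta(R\wedge R_2)},\qquad\Phi(r,v):=1+\int_0^\infty S'(R)\big(1-h_R(r,v)\big)\,dR .
\]
Since $S'\ge0$ has compact support in $(0,\infty)$, we may differentiate under the integral, and $\mathcal G\Phi\le0$.

We claim that $\Phi(r,v)\ge(1-\kappa)S(r)$. By \eqref{hR}, with $a:=\nu(r)\in(0,1]$,
\[
\Phi(r,v)\ge S(r)-\int_r^\infty S'(R)\big((1-r/R)^{a-1}-1\big)\,dR .
\]
The integral vanishes if $r=0$ or $a=1$. Otherwise we use $S'(R)\le\kappa a\,S(r)(R/r)^a/R$ for $R>r$ and substitute $z=r/R$. The integral is then at most
\[
\kappa S(r)\int_0^1a\,z^{-a-1}\big((1-z)^{a-1}-1\big)\,dz=\kappa S(r)\Big[z^{-a}\big(1-(1-z)^a\big)\Big]_0^1=\kappa S(r),
\]
which proves the claim. Also, $1-h_R(0,v_*)\le R_1/R$, so
\[
\Phi(0,v_*)\le1+\int_{R_1}^\infty\frac\kappa R\Big(\frac R{R_1}\Big)^{\kappa-1}dR=\frac1{1-\kappa}.
\]

\medskip
\noindent$\diamond$ {\it Proof of (i).} The process $\Phi(r_t,v_t)$ is a positive local supermartingale, hence a supermartingale. Therefore $\E S(r_t)\le(1-\kappa)^{-2}$. Letting $t\to\infty$ with $R_2=R$ gives
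\[
\PP(\rho\ge R)\le(1-\kappa)^{-2}e^{-\kappa\Theta(R)} .
\]
The choice $\kappa=\Theta(R)/(1+\Theta(R))$ yields \eqref{tail}.

Next let $\lambda:=\psi(x_*+1)$. If $v_*\int_0^\infty e^{b_t-\lambda t}dt<1$, then $r_t$ never reaches $1$. By Dufresne's identity \cite{Duf}, this integral has the law of $1/(\sigma Z)$, where $Z$ is a gamma variable of parameter $\lambda/\sigma$. Thus $\PP(\rho\le1)>0$.

\medskip
\noindent$\diamond$ {\it Proof of (iii).} We adapt the uniform stability argument of Ha, Kim and Zhang \cite{HKZ}. Label both solutions by an optimal coupling of $\mu_0$ and $\tilde\mu_0$. Write $\delta X:=X-\tilde X$ and $\delta U:=U-\tilde U$, and put
\[
\lambda:=\psi(x_*+\rho)>0,\qquad Q_t:=\sup_{u\le t}\|\delta X_u\|_2 .
\]
We have $\frac d{dt}\delta U=-L[X]\delta U-(L[X]-L[\tilde X])\tilde U$. The kernel of $L[X]$ is at least $\lambda$, the function $\delta U$ has mean zero, and $\osc\tilde U_t\le v_*e^{-\lambda t}$. With $C_1:=2v_*\Lip(\psi)$, it follows that
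\[
\frac d{dt}\|\delta U_t\|_2\le-\lambda\|\delta U_t\|_2+C_1e^{-\lambda t}Q_t .
\]
Hence $\|\delta U_t\|_2\le e^{-\lambda t}(\|\delta U_0\|_2+C_1tQ_t)$, and
\[
Q_t\le Q_0+\int_0^te^{b_u-\lambda u}\big(\|\delta U_0\|_2+C_1uQ_u\big)\,du .
\]
Almost surely, $(1+t)e^{b_t-\lambda t}$ is bounded and integrable on $\R_+$. Gronwall's lemma therefore gives
\[
\|\delta X_t\|_2+e^{b_t}\|\delta U_t\|_2\le C\,W_2(\mu_0,\tilde\mu_0)\quad\mbox{for all }t\ge0 .
\]
Adding back the motion of the two centers of mass finishes the proof. \qed

\begin{remark}
If $\psi\equiv\lambda\le\sigma$, then $\rho$ has the law of $v_*/(\sigma Z)$. Thus $\PP(\rho\ge R)$ is of order $R^{-\lambda/\sigma}$, and the exponent in \eqref{tail} is optimal in this case.
\end{remark}

\begin{remark}\label{rmk_small}
For $K>0$, the positive function
\[
\frac K{K+r}\exp\Big(\frac v{\sigma(K+r)}+\frac1\sigma\int_0^r\frac{\psi(x_*+r')}{K+r'}\,dr'\Big)
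\]
is annihilated by $\mathcal G$. Stopping when $r_t=R$ gives
\[
\PP(\rho>R)\le\Big(1+\frac RK\Big)\exp\Big(\frac1\sigma\Big[\frac{v_*}K-\int_0^R\frac{\psi(x_*+r)}{K+r}\,dr\Big]\Big).
\]
Under the deterministic flocking condition $v_*<\int_{x_*}^\infty\psi$ of \cite{HL}, the bracket is negative if we take $R$, and then $K$, large enough. Flocking then fails with probability at most $Ce^{-c/\sigma}$, where $C$ and $c$ do not depend on $\sigma$ or $N$.
\end{remark}

\section{Dispersion below the threshold: Proof of Theorem \ref{thm_nf}}\label{sec_nf}

In this section $\int_1^\infty\psi(r)\,dr/r<\infty$. Until Section \ref{sec_end} we also assume \eqref{reg}. Constants $C,c>0$ depend only on $\psi$ and $\sigma$, and all statements are made for $m\ge m_*(\psi,\sigma)$ large. We attach to $m$ the parameters
\[
s:=m^{1/8},\qquad\ell:=m^{1/4},\qquad T:=m^{41/20},\qquad\e:=3\psi(e^{m/4})+m^{-2}.
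\]
The function $y\mapsto\psi(e^y)$ is monotone and integrable on $\R_+$, so $m\e\to0$ as $m\to\infty$.

We first prove two pathwise lemmas. They give conditions under which $\|U_t\|$ decays at rate at most $\e$, up to a controlled loss.

\subsection{Dissipation at large velocities}

\begin{lemma}\label{lem_fast}
Suppose that $\|V_t\|\ge e^{m/2}$ on $[0,t_1]$. Then, for $t\le t_1$ and $p\in\{2,\infty\}$,
\begin{equation}\label{fast}
\|U_t\|\ge e^{-\e t-1}\|U_0\|,\qquad\|U_t-U_0\|_p\le\e t\|U_0\|_p+(1+t)e^{-m/9}\|U_0\| .
\end{equation}
\end{lemma}

\begin{proof}
Let $J=[t_0,t]\subset[0,t_1]$ have length at most $1$, and put $n:=\|U_{t_0}\|$. On $J$ we have $\|\dot U\|\le2\psi_Mn$ and $e^{-b}=\|U\|/\|V\|\le ne^{-m/2}$. We claim that for every pair of labels,
\begin{equation}\label{enc}
\int_J\mathbf 1_{\{|\Delta X_u|\le e^{m/4}\}}|\Delta U_u|\,du\le Ce^{-m/8}n .
\end{equation}
Cut $J$ into at most $Ce^{m/8}$ pieces of length at most $e^{-m/8}/(8\psi_M)$. On each piece, $\Delta U$ stays within $\frac12e^{-m/8}n$ of its initial value $y$. If $|y|\le e^{-m/8}n$, the integrand is at most $2e^{-m/8}n$ on that piece. Otherwise, with $\hat y:=y/|y|$,
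\[
|\Delta U|\le3\,\hat y\cdot\Delta U=3e^{-b}\frac d{du}\big(\hat y\cdot\Delta X\big).
\]
In that case $\hat y\cdot\Delta X$ is increasing, and the piece contributes at most $6e^{m/4}ne^{-m/2}$. Summing over the pieces gives \eqref{enc}.

Now write $\psi$ as the sum of $\min\{\psi,\psi(e^{m/4})\}$ and a bounded remainder supported in $[0,e^{m/4}]$. We use the operator norm bound for the first part and \eqref{enc} for the second. This gives
\[
\|U_t-U_{t_0}\|_p\le2\psi(e^{m/4})(t-t_0)\|U_{t_0}\|_p+e^{-m/9}\|U_{t_0}\| .
\]
Summing over consecutive intervals proves the second inequality in \eqref{fast}. Taking $p=\infty$ also shows that $\|U_t\|\ge e^{-\e}\|U_{t_0}\|$, and iterating this proves the first.
\end{proof}

\subsection{Dissipation at nearly frozen positions}
The next lemma needs no lower bound on the velocities. It assumes instead that the flock has just expanded, so that the positions are nearly proportional to the velocities.

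\begin{lemma}\label{lem_slow}
Let $R\ge e^m$, $t_1\le T$ and $U_0\ne0$. Put $x:=X_0/R$ and $w:=U_0/\|U_0\|$. Suppose that
\begin{align}
\|x-w\|_p&\le\tfrac1{10}\|w\|_p+e^{-s}\quad\mbox{for }p\in\{2,\infty\},\label{cone}\\
\|X_t-X_0\|&\le Re^{-s}\quad\mbox{for }t\le t_1.\label{frozen}
\end{align}
Then $\|U_t\|\ge e^{-\e t-s}\|U_0\|$ for $t\le t_1$.
\end{lemma}

\begin{proof}
All mutual distances are at most $4R$ up to time $t_1$. Put $k(r):=\psi(r)-\psi(4R)$ for $r\le4R$, and let $K_t$ be the operator with kernel $k(|\Delta X_t|)$. The function $\bar U_t:=e^{\psi(4R)t}U_t/\|U_0\|$ solves
\[
\frac d{dt}\bar U_t=-K_t\bar U_t,\qquad\bar U_0=w,
\]
so its $L^p$ norms are non-increasing. Since $\psi(4R)\le\e$, it suffices to prove $\|\bar U_t\|\ge e^{-s}$.

Set $\gamma:=4C_0/m^2$ and $q:=\gamma T=4C_0m^{1/20}$. Note that $\log m=o(q)$ and $q^2=o(s)$. By \eqref{reg},
\begin{equation}\label{klog}
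0\le k(r)-k(r')\le\gamma\log(r'/r)\quad\mbox{for }e^{m/2}\le r\le r'\le4R .
\end{equation}

\medskip
\noindent{\bf Case 1: $\|w\|_2\le e^{-4q}$.} Here the fastest particle is isolated from almost all of the mass. Choose $\xi$ with $|w(\xi)|=1$. If $|w(\xi')|\le1/4$, then \eqref{cone} and \eqref{frozen} give $|X_t(\xi)-X_t(\xi')|\ge R/2$. The other labels have total mass at most $16e^{-8q}$. Therefore
\[
a_t:=\int k(|X_t(\xi)-X_t(\xi')|)\,\mu_0(d\xi')\le\gamma\log8+16\psi_Me^{-8q}\le3\gamma .
\]
Moreover, $|\frac d{dt}\bar U_t(\xi)+a_t\bar U_t(\xi)|\le\psi_M\|\bar U_t\|_2\le\psi_Me^{-4q}$. We conclude that
\[
|\bar U_t(\xi)|\ge e^{-3q}-\psi_MTe^{-4q}\ge e^{-s}.
\]

\medskip
\noindent{\bf Case 2: $\|w\|_2>e^{-4q}$.} Now \eqref{cone} gives $\|x-w\|_2\le\frac15\|w\|_2$, so that
\begin{equation}\label{corr}
\|x\|_2\le\tfrac65\|w\|_2,\qquad\lal w,x\ral\ge\tfrac45\|w\|_2^2 .
\end{equation}
Let $r_0:=4Re^{-s}\ge2e^{m/2}$ and $k_0(r):=k(r\vee r_0)$. Let $A$ be the time-independent operator with kernel $k_0(|\Delta X_0|)$. By \eqref{klog}, for $0<r\le r'\le4R$,
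\begin{equation}\label{k0}
0\le r\big(k_0(r)-k_0(r')\big)\le\gamma(r'-r),\qquad k_0(r)\le\gamma\log(4R/r).
\end{equation}
Denote by $[f]$ the least constant such that $|\Delta f|\le[f]\,|\Delta x|$ on $\Xi\times\Xi$. We will show that $\bar U_t$ and $e^{-tA}w$ are close when tested against functions with $[f]<\infty$, and that $e^{-tA}w$ is not too small against such functions.

\medskip
\noindent$\diamond$ {\it Propagation of the Lipschitz bound.} We claim that
\begin{equation}\label{lip}
[e^{-uA}x]\le e^{\gamma u}\quad\mbox{for }u\ge0 .
\end{equation}
Take labels $\xi_1,\xi_2,\xi'$ and put $k_i:=k_0(|X_0(\xi_i)-X_0(\xi')|)$. The integrand in $Af(\xi_1)-Af(\xi_2)$ equals
\[
\min\{k_1,k_2\}\big(f(\xi_1)-f(\xi_2)\big)\pm|k_1-k_2|\big(f(\xi_j)-f(\xi')\big),
\]
where $j\in\{1,2\}$ is such that $X_0(\xi_j)$ is the point closer to $X_0(\xi')$. By \eqref{k0}, the last term has modulus at most $\gamma[f]\,|x(\xi_1)-x(\xi_2)|$. Thus
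\[
|\Delta(Af)-a\,\Delta f|\le\gamma[f]\,|\Delta x|,
\]
where $a=a(\xi_1,\xi_2)\in[0,\psi_M]$ does not depend on $f$. In particular, $A$ is bounded for the norm $\|f\|+[f]$. For $f_u:=e^{-uA}x$, variation of constants for each pair of labels gives $[f_u]\le1+\gamma\int_0^u[f_{u'}]\,du'$. This proves \eqref{lip}.

\medskip
\noindent$\diamond$ {\it Comparison with the frozen dynamics.} Consider a pair at initial distance $r$. By \eqref{frozen}, its distance changes by at most $r_0/2$. If $r\le r_0$, the kernels of $K_t$ and $A$ differ by at most $\psi_M$. If $r\ge r_0$, they differ by at most $\gamma r_0/r$, by \eqref{klog}. Since $|\Delta f|\le[f]\,r/R$, we obtain
\[
\|(K_t-A)f\|\le Ce^{-s}[f].
\]
Let $t\le t_1$ and $u\in[T,2T]$. By self-adjointness, for $t'\le t$,
\[
\frac d{dt'}\lal\bar U_{t'},e^{-(u-t')A}x\ral=-\lal\bar U_{t'},(K_{t'}-A)e^{-(u-t')A}x\ral .
\]
We integrate over $[0,t]$ and use \eqref{lip}, $\|\bar U_{t'}\|\le1$ and $\|e^{-(u-t)A}x\|_2\le\|x\|_2\le2$. This gives
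\begin{equation}\label{duh}
|\lal w,e^{-uA}x\ral|\le2\|\bar U_t\|+CTe^{2q-s}\quad\mbox{for all }u\in[T,2T].
\end{equation}

\medskip
\noindent$\diamond$ {\it Lower bound for the frozen dynamics.} We first estimate $Ax$. On pairs at distance $r\ge Re^{-4q}$, \eqref{k0} bounds the kernel by $5\gamma q$. On the other pairs it gives $k_0(r)\,r/R\le5\gamma qe^{-4q}$. With \eqref{corr}, we get
\begin{equation}\label{Ax}
\|Ax\|_2\le10\gamma q\|x\|_2+5\gamma qe^{-4q}\le17\gamma q\|w\|_2 .
\end{equation}
Next we approximate $x$ by a combination of the functions $e^{-uA}x$ with $u\in[T,2T]$. Let $n:=\lceil100q^2\rceil$ and $u_0:=T/n$, and define
\[
P(z):=\sum_{j=n}^{2n}\binom{2n}jz^j(1-z)^{2n-j}=\sum_{j=n}^{2n}c_jz^j .
\]
Expanding the powers of $1-z$ shows that $\sum|c_j|\le3^{2n}$. For $z\in[0,1]$, the number $1-P(z)$ is the probability of more than $n$ failures in $2n$ independent trials with success probability $z$. Markov's inequality gives $0\le1-P(z)\le2(1-z)$. Hence $0\le1-P(e^{-u_0\lambda})\le2u_0\lambda$ for $\lambda\ge0$. By the spectral theorem and \eqref{Ax},
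\[
\|x-P(e^{-u_0A})x\|_2\le2u_0\|Ax\|_2\le\frac{34q^2}n\|w\|_2\le\frac25\|w\|_2 .
\]
Together with \eqref{corr}, this yields
\[
\sum_{j=n}^{2n}c_j\lal w,e^{-ju_0A}x\ral\ge\frac25\|w\|_2^2\ge\frac25e^{-8q}.
\]
So there is $u=ju_0\in[T,2T]$ with $|\lal w,e^{-uA}x\ral|\ge e^{-Cq^2}$. Inserting this in \eqref{duh} and recalling that $q^2=o(s)$, we find
\[
2\|\bar U_t\|\ge e^{-Cq^2}-CTe^{2q-s}\ge2e^{-s}.\qedhere
\]
\end{proof}

\subsection{One cycle of expansion}
We say that a state $(X,V)$ is \emph{at level $m$} if
\[
\|X\|\le e^m\quad\mbox{and}\quad e^{m-3m^{1/8}}\le\|V\|\le e^m .
\]
Define
\[
g(m):=\psi(e^{m/4})+m^{-41/40}.
\]
This function is non-increasing, and it is integrable at infinity precisely because \eqref{dini} fails.

\begin{proposition}\label{prop_cycle}
Suppose that $(X_0,V_0)$ is at level $m$. There are a stopping time $\tau$, an event $G\in\mathcal F_\tau$ and an $\mathcal F_\tau$-measurable number $m'\ge m$ such that, on $G$, the time $\tau$ is finite and $(X_\tau,V_\tau)$ is at level $m'$. Moreover,
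\[
\PP(G^c)\le C\ell\,g(m),\qquad\PP\big(G\cap\{m'\ge m+\ell/2\}\big)\ge\tfrac13 .
\]
\end{proposition}

\begin{proof}
\noindent$\diamond$ {\it The expansion phase.} Let $\tau_1$ be the exit time of $b$ from $(-\ell,\ell)$, and set
\[
I:=\int_0^{\tau_1}e^{b_t}dt,\qquad G_1:=\{\tau_1\le m^{2/3}\},\qquad G_2:=\{I\ge e^{6s}\}.
\]
The variable $\tau_1/\ell^2$ has a fixed law with an exponential tail. The process $b$ reaches $7s$ before $-\ell$ with probability $\ell/(\ell+7s)$. It then stays in $(6s,8s)$ for one unit of time, except with probability at most $Ce^{-cs^2}$. Hence
\begin{equation}\label{G12}
\PP(G_1^c)\le Ce^{-cm^{1/6}},\qquad\PP(G_2^c)\le Cs/\ell .
\end{equation}

We work on $G_1$. By \eqref{basic}, $\log\|V_t\|\ge m-3s-\ell-2\psi_Mm^{2/3}\ge m/2$ for $t\le\tau_1$. Lemma \ref{lem_fast}, started at time $t$, gives
\[
\|U_t-U_{\tau_1}\|_p\le\e m^{2/3}\|U_0\|_p+2m^{2/3}e^{-m/9}\|U_0\| .
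\]
Recall that $\e m^{2/3}\to0$. The case $t=0$ lets us replace $U_0$ by $U_{\tau_1}$ on the right-hand side. We obtain, for $t\le\tau_1$ and $p\in\{2,\infty\}$,
\begin{equation}\label{const}
\|U_{\tau_1}\|\ge\tfrac12\|U_0\|,\qquad\|U_t-U_{\tau_1}\|_p\le\tfrac1{10}\|U_{\tau_1}\|_p+e^{-m/10}\|U_{\tau_1}\| .
\end{equation}
Put $R:=\max\{e^m,I\|U_{\tau_1}\|\}$. Then
\begin{equation}\label{sizes}
\|X_{\tau_1}\|\le3R,\qquad R\le m^{2/3}e^{m+\ell},\qquad\|V_{\tau_1}\|\ge\tfrac12e^{m-3s+b_{\tau_1}} .
\end{equation}
On $G_1\cap G_2$ we have $R=I\|U_{\tau_1}\|\ge e^{m+2s}$ and
\[
X_{\tau_1}-IU_{\tau_1}=X_0+\int_0^{\tau_1}e^{b_t}(U_t-U_{\tau_1})\,dt .
\]
Dividing by $R$ and using \eqref{const}, we see that on $G_1\cap G_2$ the state at time $\tau_1$ satisfies \eqref{cone}.

\medskip
\noindent$\diamond$ {\it The waiting phase.} Define
\[
\tau:=\inf\{t\ge\tau_1:\|V_t\|\ge Re^{-2s}\},\qquad G:=G_1\cap\{\tau\le\tau_1+T\}.
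\]
For $\tau_1\le t\le\tau\wedge(\tau_1+T)$,
\begin{equation}\label{disp}
\|X_t-X_{\tau_1}\|\le TRe^{-2s}\le Re^{-s}.
\end{equation}
On $G$ let $m':=\log\max\{4R,\|V_\tau\|\}$, and on $G^c$ let $m':=m$. On $G$, \eqref{sizes} and \eqref{disp} give $\|X_\tau\|\le e^{m'}$, and we also have $\frac14e^{m'-2s}\le\|V_\tau\|\le e^{m'}$. So the state at time $\tau$ is at level $m'\ge m$. If in addition $b_{\tau_1}=\ell$, then $\|V_\tau\|\ge\|V_{\tau_1}\|\ge e^{m+\ell/2}$. Therefore
\begin{equation}\label{prog}
\PP\big(G\cap\{m'\ge m+\ell/2\}\big)\ge\tfrac12-\PP(G^c).
\end{equation}

\medskip
\noindent$\diamond$ {\it The probability of failure.} On $G_1$, \eqref{sizes} gives
\begin{equation}\label{gap}
\log\|V_{\tau_1}\|\ge m-2\ell,\qquad\log(Re^{-2s})-\log\|V_{\tau_1}\|\le3\ell .
\end{equation}
The process $Y_t:=b_{\tau_1+t}-b_{\tau_1}-\e t$ is independent of $\mathcal F_{\tau_1}$. Let $H$ and $H'$ be its hitting times of $4\ell$ and $-m/4$. There are two ways in which $G$ can be guaranteed.

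First, on $G_1\cap G_2$, Lemma \ref{lem_slow} applies from time $\tau_1$, thanks to \eqref{disp}. It gives
\[
\log\|V_{\tau_1+t}\|\ge\log\|V_{\tau_1}\|+Y_t-s\quad\mbox{for }t\le(\tau-\tau_1)\wedge T .
\]
By \eqref{gap}, it follows that $G_1\cap G_2\cap\{H\le T\}\subset G$.

Second, on $G_1$, Lemma \ref{lem_fast} gives
\[
\log\|V_{\tau_1+t}\|\ge\log\|V_{\tau_1}\|+Y_t-1
\]
as long as $\|V\|$ has stayed above $e^{m/2}$. The right-hand side exceeds $m/2$ for $t\le H'$. By continuity, the inequality therefore holds up to time $H'$. Hence $G_1\cap\{H\le T\wedge H'\}\subset G$.

Since $G_2\in\mathcal F_{\tau_1}$, these two inclusions imply
\begin{equation}\label{fail}
\PP(G^c)\le\PP(G_1^c)+\PP(H>T)+\PP(G_2^c)\,\PP(H'<H).
\end{equation}
The process $e^{\e Y_t/\sigma}$ is a martingale. Optional stopping and $m\e\le1$ give
\[
\PP(H=\infty)=1-e^{-4\e\ell/\sigma}\le C\e\ell,\qquad\PP(H'<H)=\frac{e^{4\e\ell/\sigma}-1}{e^{4\e\ell/\sigma}-e^{-\e m/(4\sigma)}}\le C\frac\ell m .
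\]
On $\{H<\infty\}$, the Girsanov density of $Y$ up to time $H$, relative to the driftless motion, is $\exp(-2\e\ell/\sigma-\e^2H/(4\sigma))\le1$. The reflection principle then gives
\[
\PP(T<H<\infty)\le\PP\Big(\max_{[0,T]}b<4\ell\Big)\le C\ell\,T^{-1/2}.
\]
Inserting these bounds and \eqref{G12} in \eqref{fail}, we obtain
\[
\PP(G^c)\le Ce^{-cm^{1/6}}+C\ell\big(\e+m^{-41/40}\big)+C\frac sm\le C\ell\,g(m),
\]
where we used $s/m=\ell\,m^{-9/8}$. Finally, $\ell\,g(m)\to0$, so \eqref{prog} gives the last assertion.
\end{proof}

\subsection{Conclusion of the proof}\label{sec_end}

\noindent$\diamond$ {\it Proof of (i).} Let $\Gamma(m):=\int_m^\infty g(y/2)\,dy$, which decreases to $0$. We have $\Gamma(m)-\Gamma(m+\ell/2)\ge\frac\ell2g(m)$. Proposition \ref{prop_cycle} therefore gives
\begin{equation}\label{tele}
\PP(G^c)\le C\,\E\big[\mathbf 1_G\big(\Gamma(m)-\Gamma(m')\big)\big].
\end{equation}
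Start from a state at level $m_0$ and repeat the cycle, by the strong Markov property, for as long as it succeeds. Let $\Omega_n$ be the event that the first $n$ cycles succeed, and let $m_n$ be the level then reached. By \eqref{tele},
\[
\sum_{n\ge0}\PP(\Omega_n\setminus\Omega_{n+1})\le C\,\E\sum_{n\ge0}\mathbf 1_{\Omega_{n+1}}\big(\Gamma(m_n)-\Gamma(m_{n+1})\big)\le C\,\Gamma(m_0).
\]
For large $m_0$, all cycles thus succeed with probability at least $1/2$. Each cycle raises the level by at least $1$ with conditional probability at least $1/3$. By the conditional Borel--Cantelli lemma, $m_n\to\infty$ almost surely on $\bigcap_n\Omega_n$. On this event $\|V_t\|$ is unbounded, and by continuity $\limsup_{t\to\infty}D_v(t)=\infty$. Then $D_x$ is unbounded too, since otherwise the solution would flock by \eqref{basic}.

It remains to reach level $m_0$ from a given datum with $V_0\ne0$. Increase $m_0$ so that $e^{m_0}\ge2(\|X_0\|+\|V_0\|)$. By \eqref{basic}, $\|V_{1/2}\|\ge e^{b_{1/2}-\psi_M}\|V_0\|$. Hence, with positive probability, $\|V_t\|$ hits $e^{m_0}$ before time $1/2$. At the first such time, $\|X\|\le\|X_0\|+\frac12e^{m_0}\le e^{m_0}$, so the state is at level $m_0$. This proves (i).

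\medskip
\noindent$\diamond$ {\it Proof of (ii).} We compare $\psi$ with a larger weight satisfying \eqref{reg}. Define $\tilde\psi:=\psi$ on $[0,1]$ and
\[
\tilde\psi(r):=2\int_{1/2}^1\psi(r^z)\,dz\quad\mbox{for }r\ge1 .
\]
This weight is Lipschitz and non-increasing, and $\psi(r)\le\tilde\psi(r)\le\psi(\sqrt r)$ for $r\ge1$. In particular, it also violates \eqref{dini}. With $\phi(y):=\psi(e^y)$ we have $\tilde\psi(e^y)=\frac2y\int_{y/2}^y\phi$. The derivative of this function has modulus at most $4\phi(y/2)/y\le C/y^2$, so $\tilde\psi$ satisfies \eqref{reg}.

Take $x_*=0$ and $v_*=1$, and let $r$ and $\tilde r$ be the fixed points of Lemma \ref{lem_cmp} for $\psi$ and $\tilde\psi$. By (i), $\tilde r_t\to\infty$ with positive probability. Since $\tilde\psi\ge\psi$, we have $\tilde r\le\mathcal T\tilde r$, and hence $\tilde r\le r$. As $D_x(t)=r_t$ for the datum $\mu_0^p$, this proves (ii).

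\medskip
\noindent$\diamond$ {\it Proof of (iii).} Put
\[
n:=\|U_0\|_2,\qquad R_t:=\|X_t\|_2,\qquad c_t:=\frac{\lal X_t,U_t\ral}{R_t},\qquad\eta(R):=\psi_MR^{-1/2}+\psi(R^{1/2}).
\]
The inequality $r\psi(r)\le\psi_M\sqrt R+r\psi(\sqrt R)$ and the Cauchy--Schwarz inequality give
\[
|\lal X_t,L[X_t]U_t\ral|=\frac12\Big|\iint\psi(|\Delta X_t|)\,\Delta X_t\cdot\Delta U_t\Big|\le n\,R_t\,\eta(R_t).
\]
Hence, while $R_t>0$,
\begin{equation}\label{radial}
\dot R_t=e^{b_t}c_t,\qquad\dot c_t=\frac{e^{b_t}}{R_t}\big(\|U_t\|_2^2-c_t^2\big)-\frac{\lal X_t,L[X_t]U_t\ral}{R_t}\ge-n\,\eta(R_t).
\end{equation}

Let $I_t:=\int_0^te^{b_u}du$, and fix $1/\alpha<\theta<\theta'<1/2$. The reflection principle and the Borel--Cantelli lemma along dyadic times show that, almost surely, $\max_{[0,t]}b\ge t^{\theta'}$ for large $t$. The oscillation of $b$ over unit intervals of $[0,t]$ is almost surely $O(\log t)$. Therefore $I_t\ge\exp(t^\theta)$ for large $t$. Since $\theta\alpha>1$, the integral
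\[
J_K:=\int_0^\infty\eta\Big(K+\frac n2I_t\Big)dt
\]
is almost surely finite for $K\ge1$, and it decreases to $0$ as $K\to\infty$. Fix $K$ with $\PP(J_K<1/4)>0$.

Let $t_0:=1/(200\psi_M)$. On $[0,t_0]$ we have $\|U_t-U_0\|_2\le n/100$, so
\[
\|X_{t_0}-X_0-I_{t_0}U_0\|_2\le nI_{t_0}/100 .
\]
If $I_{t_0}$ is large enough, then $R_{t_0}\ge K$ and $c_{t_0}\ge3n/4$. With positive probability, this happens together with $b_{t_0}\ge0$. Independently, and also with positive probability, $J_K<1/4$ holds for the path $b_{t_0+t}-b_{t_0}$. On the intersection of these events, \eqref{radial} shows that
\[
R_t\ge K+\frac n2\int_{t_0}^te^{b_u-b_{t_0}}du
\]
for as long as $c_t\ge n/2$, and then that $c_t$ can never fall to $n/2$. Thus $n\ge\|U_t\|_2\ge n/2$ for all $t\ge0$. Since $E_t=e^{2b_t}\|U_t\|_2^2$ and $\limsup_{t\to\infty}b_t=\infty$ almost surely, (iii) follows. \qed

\begin{remark}\label{rmk_mf}
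In the frame of its center of mass, the solution issued from $\mu_0^p$ has spatial marginal $p\,\delta_{-(1-p)r_t\mathbf e}+(1-p)\,\delta_{p\,r_t\mathbf e}$. For $p\ne p'$, the $W_2$ distance between two such marginals is a positive multiple of $r_t$. Take $p$ irrational, and approximate $\mu_0^p$ by empirical measures $\mu_0^{p_N}$. If \eqref{dini} fails, then on the event $\{\rho=\infty\}$, which has positive probability, the supremum in time of the mean-field error is infinite for every $N$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AH} S. M. Ahn and S.-Y. Ha, Stochastic flocking dynamics of the Cucker-Smale model with multiplicative white noises, J. Math. Phys., 51 (2010), 103301.

\bibitem{CFRT} J. A. Carrillo, M. Fornasier, J. Rosado, and G. Toscani, Asymptotic flocking dynamics for the kinetic Cucker-Smale model, SIAM J. Math. Anal., 42 (2010), 218--236.

\bibitem{CDP} P. Cattiaux, F. Delebecque, and L. P\'ed\`eches, Stochastic Cucker-Smale models: old and new, Ann. Appl. Probab., 28 (2018), 3239--3286.

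\bibitem{ChS} Y.-P. Choi and S. Salem, Cucker-Smale flocking particles with multiplicative noises: stochastic mean-field limit and phase transition, Kinet. Relat. Models, 12 (2019), 573--592; arXiv:1711.10371.

\bibitem{CS07} F. Cucker and S. Smale, Emergent behavior in flocks, IEEE Trans. Automat. Control, 52 (2007), 852--862.

\bibitem{Duf} D. Dufresne, The distribution of a perpetuity, with applications to risk theory and pension funding, Scand. Actuar. J., (1990), 39--79.

\bibitem{HJR} S.-Y. Ha, J. Jung, and M. R\"ockner, Collective stochastic dynamics of the Cucker-Smale ensemble under uncertain communication, arXiv:1903.07771.

\bibitem{HKZ} S.-Y. Ha, J. Kim, and X. Zhang, Uniform stability of the Cucker-Smale model and its application to the mean-field limit, Kinet. Relat. Models, 11 (2018), 1157--1181.

\bibitem{HL} S.-Y. Ha and J.-G. Liu, A simple proof of the Cucker-Smale flocking dynamics and mean-field limit, Commun. Math. Sci., 7 (2009), 297--325.

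\bibitem{HWWZ} S.-Y. Ha, X. Wang, C. Wu, and F. Zeng, Quantitative flocking of Cucker-Smale flocks under time-delay and noise, arXiv:2611.16613.

\bibitem{HZ} Q. Huang and X. Zhang, On the stochastic singular Cucker-Smale model: well-posedness, collision-avoidance and flocking, arXiv:2012.08242.

\bibitem{RY} D. Revuz and M. Yor, Continuous Martingales and Brownian Motion, 3rd ed., Springer, Berlin, 1999.

\bibitem{Ros} A. Rosello, Weak and strong mean-field limits for stochastic Cucker-Smale particle systems, arXiv:1905.02499.

\bibitem{TLY} T. V. Ton, N. T. H. Linh, and A. Yagi, Flocking and non-flocking behavior in a stochastic Cucker-Smale system, Anal. Appl., 12 (2014), 63--73.

\end{thebibliography}

\end{document}
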